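\documentclass[11pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{mainagain}{Theorem \ref{main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\ori}{or}
\newcommand{\HH}{\mathbb{H}^2}

\begin{document}

\title[An elementary lower bound for canonical lift complements]{An elementary lower bound for the volumes of canonical lift complements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rodr\'iguez-Migueles bounded from below the volume of the complement of the canonical lift of a filling closed geodesic, by counting the homotopy classes of its arcs in a pants decomposition. We give an elementary proof of this bound, with twice the original constant, by writing down a bounded $3$-cocycle. The proof uses neither the Agol--Storm--Thurston theorem nor the JSJ-decomposition.
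\end{abstract}
\maketitle

\section{Introduction}

Let $\gamma$ be a closed geodesic on an orientable surface $\Sigma$ with a complete hyperbolic metric of finite area. The tangent lines of $\gamma$ form a knot $\widehat\gamma$ in the projective tangent bundle $PT^1\Sigma$, called its canonical lift. We write $M_{\widehat\gamma}$ for the exterior of this knot. When $\gamma$ is filling, the interior of $M_{\widehat\gamma}$ carries a complete hyperbolic metric of finite volume, by a theorem of Foulon and Hasselblatt (\cite{FH13}, Theorem 1.12). One would like to estimate this volume from the curve $\gamma$.
\vskip .2cm
An upper bound, linear in the length of $\gamma$, is due to Bergeron, Pinsky and Silberman \cite{BPS19}. The basic lower bound is combinatorial. Let $\Pi$ be a decomposition of $\Sigma$ into pairs of pants, possibly with cusps, along simple closed geodesics which we call \emph{cuffs}. The cuffs cut $\gamma$ into \emph{$\gamma$-arcs}. For $P\in\Pi$, let $n_P$ be the number of homotopy classes of $\gamma$-arcs in $P$, where endpoints may slide along $\partial P$. Arcs are unoriented, as in the count of (\cite{Rod20}, Remark 4.1). Let $v_3$ denote the volume of the regular ideal tetrahedron.

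\begin{theorem}[Rodr\'iguez-Migueles \cite{Rod20}, Theorem 1.5]\label{old}
Every filling closed geodesic $\gamma$ and every pants decomposition $\Pi$ of $\Sigma$ satisfy
$$\Vol(M_{\widehat\gamma})\geq \frac{v_3}{2}\sum_{P\in\Pi}(n_P-3).$$
\end{theorem}

This inequality underlies the lower bounds for random geodesics in \cite{CKMV23} and for modular links in \cite{HIR24}. Its proof in \cite{Rod20} cuts $M_{\widehat\gamma}$ along the punctured tori over the cuffs, doubles the pieces, and applies the theorem of Agol, Storm and Thurston \cite{AST07}, which rests on minimal surfaces and on Perelman's Ricci flow with surgery. The JSJ-decomposition of each double is then found by means of a version of a theorem of Kra \cite{IM02}, and the hyperbolic pieces are estimated by Adams' bound in terms of the number of cusps \cite{Ada88}. The extensions in \cite{CR20,Rod23} follow the same route, and we know of no other.
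\vskip .2cm
We give a proof that needs none of these results. Beyond the hyperbolicity of $M_{\widehat\gamma}$, which the statement presupposes, it uses the Gromov--Thurston formula $\Vol=v_3\|\cdot\|$, Van Kampen's Theorem and elementary hyperbolic geometry. It gives the following inequality, which contains Theorem \ref{old}.

\begin{theorem}\label{main}
Every filling closed geodesic $\gamma$ and every pants decomposition $\Pi$ of $\Sigma$ satisfy
$$\Vol(M_{\widehat\gamma})\geq v_3\sum_{P\in\Pi}\max\{n_P-3,\,0\}.$$
\end{theorem}

The proof counts triangles. In each pair of pants we discard at most three homotopy classes and mark one arc in each of the others. Over each boundary component of the pair of pants lies a torus, which we puncture at the ends of the marked arcs. A torus with $k$ punctures consists of $2k$ ideal triangles, so every marked arc accounts for four triangles. On the other hand, a simplex of a fundamental cycle of $M_{\widehat\gamma}$ can supply at most four triangles, one for each of its vertices. Hence the simplicial volume is at least the number of marked arcs.
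\vskip .2cm
The punctured tori, the choice of one arc per class and the origin of the number $3$ are taken from \cite{Rod20}. The bound of four triangles per simplex is the tetrahedral case of a count by Agol (\cite{Ago99}, Section 6), later generalized by Kuessner \cite{Kue11}. Agol works with normalized cycles and with the guts of a surface, which are defined through the characteristic submanifold. We use a cochain form of his count that needs neither; the argument in the dual tree is of the kind familiar from the bounded cohomology of graphs of groups \cite{Gro82,BBFIPP14}. Our contribution is this form of the count, together with a direct computation of stabilizers (Lemma \ref{stab}) that replaces the decomposition theory.
\vskip .2cm
In section \ref{top} we describe the universal cover of $M_{\widehat\gamma}$, choose the marked arcs and compute the stabilizers. In section \ref{low} we construct the cocycle and prove Theorem \ref{main}. Section \ref{com} comments on the scope of the argument.

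\section{Topology of $M_{\widehat\gamma}$}\label{top}

Fix $\Sigma=\HH/\Gamma$, a filling closed geodesic $\gamma$, traversed once, and a pants decomposition $\Pi$. As a model for $M=M_{\widehat\gamma}$ we take the compact oriented manifold obtained from $PT^1\Sigma$ by replacing $\widehat\gamma$ with its torus of normal directions and adding a torus over each cusp of $\Sigma$. Its interior is $PT^1\Sigma\setminus\widehat\gamma$. In statements about fundamental groups we do not distinguish a manifold from its interior.

\subsection{Walls and half-spaces}

The torus over a cuff $\eta$ is transverse to $\widehat\gamma$, so it gives a properly embedded two-sided surface $F_\eta\subset M$, a torus with holes. Let $S$ be the union of the $F_\eta$. Let $X$ be the universal cover of $M$ and $G$ its deck group.
\vskip .2cm
A \emph{wall} is a component of the preimage of $S$ in $X$. As $X$ is simply connected, each wall divides it into two closed \emph{half-spaces}. The stabilizer $G_h$ of a half-space $h$ equals the stabilizer of its wall, because $S$ is two-sided. The $G$-orbits of half-spaces correspond to the geodesic boundary components of the pants, two for each cuff.
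\vskip .2cm
The graph dual to the walls is a tree, and we use two consequences of this. First, two half-spaces that meet and do not cover $X$ are nested. Second, let $R$ be the component of the complement of the walls that lies in $h$ and is adjacent to its wall. Each of the other walls adjacent to $R$ bounds a half-space disjoint from $R$, which we call a \emph{successor} of $h$. The successors are pairwise disjoint, and every half-space strictly contained in $h$ lies in one of them.
\vskip .2cm
By a \emph{line} we always mean a lift of $\gamma$ to $\HH$. Let $\Lambda$ be the set of lines, and for $L\subset\Lambda$ put
$$E_L=PT^1\HH\setminus\bigcup_{\lambda\in L}\widehat\lambda .$$
The space $E_\Lambda$ covers the interior of $M$ with deck group $\Gamma$, so $K=\pi_1(E_\Lambda)$ is the kernel of $G\to\Gamma$.
\vskip .2cm
Let $A\subset\HH$ be a lift of a cuff $\eta$. The part $W_A$ of $E_\Lambda$ over $A$ is a punctured open annulus. Since it is connected, $K$ permutes the walls over $A$ transitively, and their stabilizers in $K$ are the conjugates of the image of $\pi_1(W_A)$. Let $\Gamma_A\cong\mathbb Z$ be the stabilizer of $A$, and let $G_A=\pi_1(E_\Lambda/\Gamma_A)$ be its preimage in $G$.

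\begin{lemma}\label{braid}
Let $L$ be a $\Gamma_A$-invariant set of lines crossing $A$, and let $T_L\subset E_L/\Gamma_A$ be the punctured torus over $A/\Gamma_A$. Then the inclusion of $T_L$ is a homotopy equivalence.
\end{lemma}

\begin{proof}[\bf Proof]
The signed distance to $A$ makes $PT^1\HH/\Gamma_A$ a torus bundle over $\mathbb R$. This distance maps each geodesic crossing $A$ diffeomorphically onto $\mathbb R$, so $L$ gives finitely many disjoint sections. Their complement is again a bundle over $\mathbb R$, with fiber $T_L$.
\end{proof}

Let $h$ be a half-space whose wall lies over $A$, and take the base point in this wall. Filling in the lines outside $L$ gives a homomorphism
$$\rho_L\colon G_A\longrightarrow\pi_1(E_L/\Gamma_A)=\pi_1(T_L).$$
If $L$ consists of all the lines crossing $A$, then $T_L$ is the interior of $F_\eta$. Thus $G_h\cong\pi_1(F_\eta)$, and there is a retraction $r\colon G_A\to G_h$. For general $L$, the restriction of $\rho_L$ to $G_h$ is induced by filling some holes of $F_\eta$.

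\subsection{Marked arcs}

A pair of pants $P\in\Pi$ lifts to a convex region $\widetilde P\subset\HH$ bounded by lifts of cuffs, its \emph{sides}. A $\gamma$-arc in $P$ lifts to a segment joining two distinct sides $A$ and $B$. Two $\gamma$-arcs are homotopic exactly when they give the same $\pi_1(P)$-orbit of unordered pairs $\{A,B\}$.

\begin{definition}
The homotopy class of such a $\gamma$-arc is \emph{crossed} if some line separates $A$ from $B$. We write $c_P$ for the number of crossed classes in $P$.
\end{definition}

\begin{lemma}\label{three}
For every $P\in\Pi$ we have $c_P\geq n_P-3$.
\end{lemma}

\begin{proof}[\bf Proof]
Represent each class by the projection of the common perpendicular of $A$ and $B$. Suppose that the perpendiculars of two distinct pairs $\{A,B\}$ and $\{A',B'\}$, both coming from $\gamma$-arcs, meet. Distinct perpendiculars to one side are disjoint, so the four sides are distinct, and they occur around $\widetilde P$ in the order $A,A',B,B'$. A line crossing $A'$ and $B'$ then separates $A$ from $B$.

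Hence the classes that are not crossed have simple, pairwise disjoint representatives. These arcs are essential and pairwise non-homotopic, and a pair of pants contains at most three such arcs.
\end{proof}

In every pair of pants, choose one $\gamma$-arc from each crossed class and call it \emph{marked}. An element of $\Gamma$ preserving a pair of sides $\{A,B\}$ fixes the midpoint of their common perpendicular, and is therefore trivial. So \emph{two sides of $\widetilde P$ are joined by at most one lift of a marked arc}.

\subsection{Stabilizers}\label{ss}

Let $h$ be a half-space with wall over $A$, and let $\widetilde P$ be the lifted pair of pants adjacent to $A$ on the side of $h$. From now on $L=L(h)$ is the set of lines that meet $\widetilde P$ in a lift of a marked arc with an endpoint on $A$. We write $\rho_h$ for the restriction of $\rho_L$ to $G_h$, and $k_h$ for the number of punctures of $T_L$. Thus $k_h$ counts the ends of marked arcs on one boundary component of $P$. Summing over the $G$-orbits of half-spaces gives
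\begin{equation}\label{ends}
\sum_{[h]}k_h=2\sum_{P\in\Pi}c_P.
\end{equation}

\begin{lemma}\label{stab}
If $h'$ is a successor of $h$, then $\rho_h(G_h\cap G_{h'})$ is abelian.
\end{lemma}

\begin{proof}[\bf Proof]
Put $H=G_h\cap G_{h'}$, and let $w\neq w'$ be the walls of $h$ and $h'$. The wall $w'$ lies over a side $B$ of $\widetilde P$.
\vskip .2cm
Suppose first that $B=A$. Then $w'=gw$ for some $g\in G_A$. Replacing $g$ by $g\,r(g)^{-1}$, we may assume that $r(g)=1$. For $u\in H$, the elements $u$ and $g^{-1}ug$ lie in $G_h$ and have the same image under $r$, so they are equal. Thus $H$ centralizes $g\neq1$. Since $G$ is a torsion-free Kleinian group, $H$ is abelian.
\vskip .2cm
Now let $B\neq A$. Then $\Gamma_A\cap\Gamma_B=1$, so $H\subset K$. Hence $H$ is conjugate in $K$ into the image of $\pi_1(W_A)$, and also into the image of $\pi_1(W_B)$. On $K$ the map $\rho_L$ factors through the filling map $q\colon K\to\pi_1(E_L)$, so it suffices to show that $q(H)$ is cyclic. If no line of $L$ crosses $B$ this is immediate, because the part of $E_L$ over $B$ is an annulus without punctures.
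\vskip .2cm
Otherwise exactly one line of $L$ crosses $B$ and, since marked arcs belong to crossed classes, some line $\ell$ separates $A$ from $B$. Let $\xi$ be an endpoint of $\ell$, and let $U$ be the open half-plane bounded by $\ell$ that contains $B$. Define
$$D=\{(x,\ \text{the direction of the geodesic from $x$ to $\xi$}) : x\in U\}\subset PT^1\HH .$$
No line other than $\ell$ ends at $\xi$, because $\Gamma$ is discrete, and the closure of $D$ is $D\cup\widehat\ell$. So $D$ is a properly embedded open disk in $E_\Lambda$. It misses $W_A$, and it meets each fiber over $B$ once, transversely. Let $t$ be a fiber contained in $W_B$, and take the base point on $t\setminus D$. By Van Kampen's Theorem,
$$K=\pi_1(E_\Lambda\setminus D)*\langle t\rangle .$$
Let $q'\colon K\to\pi_1(E_L)$ be the homomorphism that agrees with $q$ on the first factor and kills $t$.

The group $\pi_1(W_B)$ is generated by $t$ and $\pi_1(W_B\setminus D)$, and the inclusion of $W_B\setminus D$ in $E_L$ factors through a strip with one puncture. Therefore $\pi_1(W_B)$ has cyclic image under $q'$, and so does every conjugate of $H$ in $K$. As $W_A$ misses $D$, one of these conjugates lies in the first factor, where $q'=q$. Hence $q(H)$ is cyclic.
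\end{proof}

\section{A lower bound for the volume of $M_{\widehat\gamma}$}\label{low}

This section is devoted to the main result.

\begin{mainagain}
Every filling closed geodesic $\gamma$ and every pants decomposition $\Pi$ of $\Sigma$ satisfy
$$\Vol(M_{\widehat\gamma})\geq v_3\sum_{P\in\Pi}\max\{n_P-3,\,0\}.$$
\end{mainagain}

For a compact oriented $3$-manifold $N$, the \emph{simplicial volume} $\|N\|$ is the infimum of $\sum|a_i|$ over the real singular relative cycles $\sum a_i\sigma_i$ representing $[N,\partial N]$. We use the following classical formula, see \cite{Gro82} and (\cite{Thu79}, 6.5.4). A detailed proof for manifolds with cusps is in (\cite{FM11}, Theorem A.1).

\begin{theorem*}[Gromov--Thurston]
If the interior of $N$ has a complete hyperbolic metric of finite volume, then $\Vol(N)=v_3\|N\|$.
\end{theorem*}

For a function $\omega$ of $k$ points, put
$$\delta\omega(x_0,\dots,x_k)=\sum_{i=0}^k(-1)^i\omega(x_0,\dots,x_{i-1},x_{i+1},\dots,x_k).$$
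A function on tuples of points of a regular cover, invariant under the deck group, defines a singular cochain on the base: evaluate it on the vertices of a lift of the simplex. Under this correspondence $\delta$ is the usual coboundary. The next statement is the count of four triangles per simplex.

\begin{proposition}\label{count}
Suppose that to each half-space $h$ there is assigned, $G$-equivariantly, an alternating function $\omega_h\colon h\times h\times h\to[-1,1]$ such that:
\begin{enumerate}
\item $\delta\omega_h=0$;
\item $\omega_h$ vanishes on every triple lying in a half-space strictly contained in $h$;
\item $\omega_h$ vanishes on every triple lying in a component of $\partial X$ that meets the wall of $h$.
\end{enumerate}
If the wall of $h$ covers $F_\eta$, let $e_h$ be the value on $[F_\eta,\partial F_\eta]$ of the relative cocycle defined by $\omega_h$. Then
$$\sum_{[h]}|e_h|\leq4\|M\| .$$
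\end{proposition}

\begin{proof}[\bf Proof]
Orient the wall of $h$ as the boundary of the opposite half-space. After changing the sign of $\omega_h$ on some orbits, we may assume that every $e_h\geq0$. Extend each $\omega_h$ by zero to all triples in $X$, and sum over all half-spaces to define
$$\varphi=\sum_h\delta\omega_h .$$
By (1), the term $\delta\omega_h(x_0,\dots,x_3)$ vanishes unless exactly one point $x_i$ lies outside $h$. In that case it is, up to sign, the value of $\omega_h$ on the other three points. Two half-spaces that contain these three points and miss $x_i$ are nested, so by (2) the larger one contributes zero. There is thus at most one nonzero term for each $i$, and $|\varphi|\leq4$.

The function $\varphi$ is $G$-invariant and $\delta\varphi=0$. A component of $\partial X$ with points both inside and outside $h$ meets the wall of $h$, so by (3) $\varphi$ vanishes on every quadruple lying in a component of $\partial X$. Hence $\varphi$ defines a relative cocycle on $(M,\partial M)$, and
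$$\langle\varphi,[M,\partial M]\rangle\leq4\|M\| .$$

To compute the left side, triangulate $M$ with $S$ as a subcomplex and subdivide barycentrically, so that a simplex with all its vertices in $S$ lies in $S$. A tetrahedron $\sigma$ of $X$ has exactly three vertices in $h$ if and only if it lies in the opposite half-space and has a face $\tau$ in the wall. Then $\delta\omega_h(\sigma)=\omega_h(\tau)$. Each triangle of $S$ is a face of one tetrahedron on each side, so summing over the tetrahedra of $M$ gives $\langle\varphi,[M,\partial M]\rangle=\sum_{[h]}e_h$.
\end{proof}

For $a,b,c\in\partial\HH$, let $\ori(a,b,c)\in\{-1,0,1\}$ be the signed area of the ideal triangle $abc$ divided by $\pi$. This is the usual orientation cocycle: it is alternating, invariant under $\PSL_2(\mathbb R)$, and $\delta\ori=0$.

\begin{proof}[\bf Proof of Theorem \ref{main}]
We define a $G_h$-invariant function $\omega_h$ for one half-space $h$ in each orbit, and translate it by $G$. We keep the notation of subsection \ref{ss}. If $k_h=0$, put $\omega_h=0$. Otherwise give the punctured torus $T_L$ a complete hyperbolic metric of finite area, so that $\rho_h$ maps $G_h$ onto a torsion-free Fuchsian group.
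\vskip .2cm
Let $Z$ be a component of $\partial X$ that meets the wall of $h$. It fibers, with connected fibers, over a line $\lambda$ crossing $A$, and $\lambda$ crosses each lift of a cuff at most once. So $Z\cap h$ consists of a strip over the segment $\lambda\cap\widetilde P$, followed by a part contained in a single successor $h'$ of $h$. Enlarge each successor $h'$ by all the strips that lead to it in this way. The enlarged successors are pairwise disjoint, and $G_h$ permutes them with stabilizers $G_h\cap G_{h'}$.
\vskip .2cm
By Lemma \ref{stab}, $\rho_h(G_h\cap G_{h'})$ is an abelian torsion-free Fuchsian group. It is therefore cyclic and fixes a point of $\partial\HH$. It follows that there is a $\rho_h$-equivariant map
$$f\colon h\to\partial\HH$$
which is constant on each enlarged successor. Indeed, send one enlarged successor in each $G_h$-orbit to such a fixed point, choose arbitrary values on representatives of the remaining orbits of points, which are free, and extend equivariantly. No continuity is required. The function
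$$\omega_h(x,y,z)=\ori(f(x),f(y),f(z))$$
satisfies conditions (1)--(3) of Proposition \ref{count}.

\begin{claim}\label{euler}
$|e_h|=2k_h$.
\end{claim}

Granting the claim, Proposition \ref{count} and \eqref{ends} give
$$4\|M\|\geq\sum_{[h]}2k_h=4\sum_{P\in\Pi}c_P .$$
By the Gromov--Thurston formula and Lemma \ref{three},
\begin{equation}\label{final}
\Vol(M_{\widehat\gamma})\geq v_3\sum_{P\in\Pi}c_P\geq v_3\sum_{P\in\Pi}\max\{n_P-3,\,0\},
\end{equation}
as required.
\end{proof}

\begin{proof}[Proof of Claim \ref{euler}]
We may assume that $k_h>0$. The interior of $F_\eta$ is $T_L$ minus a finite set $Q$. On the wall of $h$, the map $f$ is constant on each boundary component, and it descends to the cover of $F_\eta$ defined by $\ker\rho_h$. The interior of this cover is $\HH$ minus the lifts of $Q$. Its boundary components correspond to these lifts and to the parabolic fixed points of $\pi_1(T_L)$, so $f$ assigns a value to each of these points. By equivariance, the value at a parabolic fixed point is that point itself.
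\vskip .2cm
An ideal triangulation of $T_L\setminus Q$ divides $F_\eta$ into hexagons. Cut each hexagon into a central triangle and three triangles having an edge in $\partial F_\eta$. The latter contribute zero to $e_h$, since $f$ agrees on two of their vertices. So $e_h$ is the sum, over the ideal triangles, of $\ori(f(a),f(b),f(c))$, where $a,b,c$ are the vertices of a lift.
\vskip .2cm
Start with a geodesic ideal triangulation of $T_L$, isotoped off $Q$. It has $2k_h$ triangles, and since $f$ fixes their vertices, the corresponding sum is $\pm2k_h$. Now add the points of $Q$ as vertices one at a time, each time splitting a triangle into three along arcs that avoid the remaining points. As $\delta\ori=0$, the sum does not change. We end with an ideal triangulation of $T_L\setminus Q$, so $e_h=\pm2k_h$.
\end{proof}

\section{Further comments}\label{com}

That the pieces are pairs of pants was used only in the last sentence of the proof of Lemma \ref{three}. Suppose that $\Sigma$ is cut along any family of disjoint simple closed geodesics. A piece $Y$ contains at most $3|\chi(Y)|$ disjoint, pairwise non-homotopic essential simple arcs, so the same proof gives
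$$\Vol(M_{\widehat\gamma})\geq v_3\sum_Y\max\{n_Y-3|\chi(Y)|,\,0\}.$$
\vskip .2cm
One may also orient the $\gamma$-arcs by the direction of $\gamma$. The number $\vec n_P$ of oriented classes is at most $2n_P$, and a family of disjoint simple arcs may then represent six classes instead of three. In these terms \eqref{final} gives $\Vol(M_{\widehat\gamma})\geq\frac{v_3}{2}\sum_P(\vec n_P-6)$.
\vskip .2cm
Finally, the disk $D$ in Lemma \ref{stab} is half of a weak stable leaf of the geodesic flow, and it avoids the lifts of the knot because that knot is the canonical lift. We make no claim about the variant of Theorem \ref{old} for arbitrary lifts of $\gamma$ (\cite{CR20}, Theorem 1.7), in which isotopy classes of lifted arcs are counted.

\end{document}
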